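\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,enumitem}
\usepackage[ruled]{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}

\title{Optimal Round Bounds for Approximate Minimum Weight Cycle\\ in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many CONGEST rounds are needed to approximate the weight of a minimum weight cycle (MWC) in a network with $n$ nodes and diameter $D$. For directed graphs, the best known bound for a 2-approximation was $\Ot(n^{2/3}+D)$, against a lower bound of $\tilde\Omega(n^{3/5})$. We show that $3/5$ is the correct exponent. We give a 2-approximation for unweighted graphs in $\Ot(n^{3/5}+\sqrt{nD})$ rounds, and a $(2+\epsilon)$-approximation for weighted graphs in $\Ot(n^{3/5}+n^{2/5+o(1)}D^{2/5}+D)$ rounds. With ratio $\min\{2^{k-1},O(k\log k)\}+\epsilon$, the term $n^{3/5}$ in the latter bound drops to $n^{(k+1)/(2k+1)}$.

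For undirected weighted graphs we give a $(k+\epsilon)$-approximation in $\Ot(n^{(k+1)/(2k+1)}+D)$ rounds, for every integer $k\ge2$. Under the Erd\H{o}s girth conjecture, this determines the round complexity for every constant non-integer ratio above 2.
\end{abstract}

\section{Introduction}

The minimum weight cycle problem (MWC) asks for the least weight of a cycle in a graph with non-negative edge weights. In directed graphs and in undirected weighted graphs, every constant approximation ratio below 2 costs $\tilde\Theta(n)$ rounds in the CONGEST model~\cite{MR}. This paper is about ratios of 2 and above. Throughout, we write
\[
T_k=n^{(k+1)/(2k+1)}\qquad\text{and}\qquad \Delta=n^{2/5+o(1)}D^{2/5}+D .
\]

In directed graphs, Manoharan and Ramachandran~\cite{MR} obtained ratio 2 (or $2+\epsilon$ with weights) in $\Ot(n^{4/5}+D)$ rounds, and proved that every constant ratio needs $\tilde\Omega(\sqrt n)$ rounds. Chechik, Lifshitz and Mukhtar~\cite{CLM} lowered the upper bound to $\Ot(n^{2/3}+D)$. They, and independently Chang et al.~\cite{Chang}, raised the lower bound to $\tilde\Omega(T_k)$ for constant ratios below $k+1$. For ratios in $[2,3)$ this left the exponent between $3/5$ and $2/3$. We close this gap.

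In undirected weighted graphs the same lower bounds hold, and Chang et al.~\cite{Chang} obtained ratio $k+1$ in $\Ot(T_k+D)$ rounds. We obtain ratio $k+\epsilon$ in the same number of rounds.

\begin{table}[h]
\centering\small
\caption{Approximate MWC in CONGEST, for integers $k\ge2$. Entries give the ratio and the number of rounds, up to polylogarithmic factors. The lower bounds are those of Fact~\ref{f:lb}.}
\label{tab}
\begin{tabular}{|l||c||c||c|c|}\hline
\textbf{Problem}&\textbf{Lower Bound}&\textbf{Earlier Upper Bound}&\textbf{New Upper Bound}&\textbf{Ref.}\\\hline\hline
Directed unweighted&$3-\epsilon,\ n^{3/5}$&$2,\ n^{2/3}+D$ \cite{CLM}&$2,\ n^{3/5}+\sqrt{nD}$&Thm~\ref{t:dir}.A\\\hline
Directed weighted&$3-\epsilon,\ n^{3/5}$&$2+\epsilon,\ n^{2/3}+D$ \cite{CLM}&$2+\epsilon,\ n^{3/5}+\Delta$&Thm~\ref{t:dir}.B\\
&$k+1-\epsilon,\ T_k$&&$O(k\log k),\ T_k+\Delta$&Thm~\ref{t:dir}.C\\\hline
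Undirected weighted&$k+1-\epsilon,\ T_k$&$k+1,\ T_k+D$ \cite{Chang}&$k+\epsilon,\ T_k+D$&Thm~\ref{t:und}\\\hline
\end{tabular}
\end{table}

\subsection{Preliminaries}

\noindent\textbf{The CONGEST Model.}
The input graph $G=(V,E)$ is also the communication network. In one round, each link carries one \emph{word} of $O(\log n)$ bits in each direction, whatever its orientation. Local computation is free. We write $D$ for the hop diameter of the undirected network. Broadcasting $x$ words, or computing $x$ global sums or minima by convergecast, takes $O(x+D)$ rounds.

Weights are non-negative integers bounded by a polynomial in $n$, and there are no self-loops. The parameters $k$ and $\epsilon$ are constants, and we may assume that $1/\epsilon$ is a large integer. The notation $\Ot$ hides powers of $\log n$ that may depend on $k$, and $c$ denotes a sufficiently large constant. To \emph{sample at rate $p$} is to pick each element independently with probability $\min\{p,1\}$. All algorithms are randomized and succeed with high probability (w.h.p.) in $n$.

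\begin{definition}
Let $g=g(G)$ be the least weight of a cycle in $G$, or $\infty$ if there is none. An \textbf{$\alpha$-approximation of MWC} is a value $\mu$, known to all nodes, with $g\le\mu\le\alpha g$.
\end{definition}

We may assume that weights are positive. Indeed, replacing $w$ by $(n/\epsilon)w+1$ rescales a positive $g$ up to a factor $1+\epsilon$, and the case $g=0$ is recognized by an estimate below $n/\epsilon$.

\paragraph{Tests and rounding.}
An \emph{$\alpha$-test} with threshold $R$ answers \yes{} if $g\le R$ and \no{} if $g>\alpha R$. Unless $g=\infty$, binary search finds an integer $R$ with answer \yes{} at $R$ and \no{} at $R-1$. Then $R\le g\le\alpha R$, so $\alpha R$ is an $\alpha$-approximation.

\emph{Rounding for $(R,\beta)$}, as in~\cite{Nan}, replaces each weight $w$ by $\lceil w/u\rceil$, where $u=\epsilon R/\beta$. Multiplying back by $u$ never underestimates a walk, and it overestimates a walk of at most $\beta$ edges by at most $\epsilon R$. If such a walk had weight at most $R$, its rounded weight is at most $\beta(1+1/\epsilon)=O(\beta)$. We take this number as the new threshold, which costs a factor $1+\epsilon$ in the ratio.

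\begin{fact}[Random delays~\cite{LMR,Gha}]\label{f:delay}
Independent algorithms that each take $L$ rounds, and together send at most $x$ words over each link, can be run in $\Ot(x+L+D)$ rounds. In particular, with positive integer weights, all distances up to $L$ from or to $x$ given vertices can be found in $\Ot(x+L+D)$ rounds.
\end{fact}

\subsection{Our Results}

Table~\ref{tab} compares our algorithms with earlier ones and with the following lower bound.

\begin{fact}[\cite{CLM,Chang}]\label{f:lb}
Let $k\ge2$ be an integer. Assuming the Erd\H{o}s girth conjecture, and unconditionally for $k\in\{2,3,5\}$, a $(k+1-\epsilon)$-approximation of MWC needs $\tilde\Omega(T_k)$ rounds. This holds for directed unweighted graphs and for undirected weighted graphs, even when $D=O(\log n)$.
\end{fact}

\subsubsection{Directed Graphs}

\begin{theorem}\label{t:dir}
Let $G$ be a directed graph. In the CONGEST model, for every constant $\epsilon>0$:
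\begin{enumerate}[label=\Alph*.]
\item A 2-approximation of unweighted MWC can be computed in $\Ot(n^{3/5}+\sqrt{nD})$ rounds.
\item A $(2+\epsilon)$-approximation of weighted MWC can be computed in $\Ot(n^{3/5}+\Delta)$ rounds.
\item For every integer $k\ge2$, an $(a_k+\epsilon)$-approximation of weighted MWC can be computed in $\Ot(T_k+\Delta)$ rounds, where $a_k=\min\{2^{k-1},\,4\lceil(2k+1)\ln(4k)\rceil\}$.
\end{enumerate}
\end{theorem}

\subsubsection{Undirected Weighted Graphs}

\begin{theorem}\label{t:und}
Let $G$ be an undirected weighted graph. For every integer $k\ge2$ and constant $\epsilon>0$, a $(k+\epsilon)$-approximation of MWC can be computed in $\Ot(T_k+D)$ rounds in the CONGEST model.
\end{theorem}

\subsection{Significance of our Results}

By Theorem~\ref{t:dir} and Fact~\ref{f:lb}, directed MWC has round complexity $\tilde\Theta(n^{3/5})$ for every constant ratio in $(2,3)$, on networks with $D\le n^{1/2-\Omega(1)}$. For unweighted graphs with $D\le n^{1/5}$ this includes the ratio 2 itself. No conjecture is involved. Part B is polynomially faster than~\cite{CLM} whenever $D\le n^{2/3-\Omega(1)}$. Part C gives ratio $4+\epsilon$ in $\Ot(n^{4/7}+\Delta)$ rounds, and it shows that for small $D$ the exponent tends to $1/2$ as the ratio grows. So the $\tilde\Omega(\sqrt n)$ bound of~\cite{MR} has the best exponent that holds for all constant ratios.

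For undirected weighted graphs, the complexity is $\tilde\Theta(T_k+D)$ on the whole interval of ratios $(k,k+1)$, under the assumption in Fact~\ref{f:lb}. It is thus a step function of the ratio. We do not obtain the same step function for directed graphs at ratios 3 and above; see Section~\ref{s:concl}.

\subsection{Techniques}

\paragraph{Directed MWC.}
We use an idea from sequential algorithms~\cite{CLRS,CL}, which~\cite{MR} brought to CONGEST. If there is no light cycle, then of any two vertices at least one is far from the other. Distances to a few sampled vertices then rule out most pairs of vertices as members of a common light cycle.

As in~\cite{MR}, we separate cycles by their number of edges. Long cycles appear in a sampled skeleton graph. We test that graph while broadcasting only a small part of it (Section~\ref{s:virt}). Short cycles are found by pruned searches from many sources, where the difficulty is congestion. We draw the samples from the congested vertices themselves, which bounds the load at \emph{every} vertex. For the shortest cycles we prune one distance layer at a time, which avoids broadcasting distances between samples.

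\paragraph{Undirected weighted MWC.}
A cycle in an undirected skeleton graph may correspond to a walk in $G$ that merely retraces itself. Random edge labels, akin to cycle space sampling~\cite{PT}, tell the two cases apart. They let us run the unweighted girth argument of~\cite{CLM} on the skeleton, with no further loss than $1+\epsilon$.

\subsection{Prior Work}

\paragraph{Sequential directed MWC.}
Chechik and Lifshitz~\cite{CL} give ratio 2 in $\Ot(m\sqrt n)$ time for graphs with $m$ edges, and Harbuzova et al.~\cite{HJVX} give ratio 4 in $\Ot(mn^{1/3})$ time. Chechik, Liu, Rotem and Sidford~\cite{CLRS} give ratio $O(k\log k)$ in $\Ot(m^{1+1/k})$ time; see also~\cite{DV}. The protocols of Section~\ref{s:virt} are broadcast counterparts of these results. In particular, Lemma~\ref{l:cover} is a parallel form of the ball growing in~\cite{CLRS,DV}, which goes back to Seymour~\cite{Sey}.

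\paragraph{Distributed undirected MWC.}
For weighted graphs, ratio $2+\epsilon$ takes $\Ot(n^{2/3}+D)$ rounds in~\cite{MR}, and ratio $2k-1+\epsilon$ takes $\Ot(T_k+D)$ rounds in~\cite{CLM}. The algorithm of~\cite{Chang} takes $\Ot(n^{\alpha/(2\alpha-1)}+D)$ rounds for any real ratio $\alpha\ge2.62$. This meets Fact~\ref{f:lb} only as $\alpha$ approaches an integer from below. That algorithm also marks a cycle, whereas we compute only the value. For unweighted graphs,~\cite{CLM} gives ratio $k$ in $\Ot(n^{1/k}+D)$ rounds.

\section{Testing Directed Virtual Graphs by Broadcasts}\label{s:virt}

A \emph{virtual graph} $K$ is a directed graph whose $N$ vertices are nodes of the network. The input of a vertex is the list of weights of its incoming edges. A \emph{protocol} runs in phases. In each phase, every vertex \emph{posts} words that depend only on its input, its private coins and all earlier posts. Posts are broadcast, so $x$ words and $P$ phases cost $O(x+PD)$ rounds. The words of a phase can be counted before they are sent. We can therefore impose a budget, and answer \yes{} if it would be exceeded. In this section $d$ denotes distance in $K$.

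\begin{lemma}\label{l:prot}
Let $k\ge1$ and $\alpha_k=\min\{2^{k-1},2\lceil(2k+1)\ln(4k)\rceil\}$. For positive integer weights and an integer threshold $R\ge1$, there is a protocol with $\Ot(N^{1+1/k})$ words and $\Ot(R)$ phases that always answers \yes{} if $g(K)\le R$, and w.h.p.\ answers \no{} if $g(K)>\alpha_kR$. For $k=1$ one phase suffices.
\end{lemma}

We start with a sampling lemma. Fix a relation ``$t$ kills $y$'' on $V$. A set kills $y$ if one of its members does. Put $\lambda=\lceil\log n\rceil+1$.

\begin{lemma}\label{l:kill}
\begin{enumerate}[label=(\roman*)]
\item Suppose that, of any two distinct members of $Z\subseteq V$, at least one kills the other. Then a uniformly random member kills at least $(|Z|-1)/2$ others in expectation, and some $\Lambda\subseteq Z$ with $|\Lambda|\le\lambda$ kills all of $Z\setminus\Lambda$.
\item Fix $Y\subseteq V$ and sample $S\subseteq Y$ at rate $p\le1$. W.h.p., every $\Lambda\subseteq V$ with $|\Lambda|\le\lambda$ that kills all of $S\setminus\Lambda$ kills all but $O(p^{-1}\log^2n)$ members of $Y$.
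\end{enumerate}
\end{lemma}
\begin{proof}
For (i), count pairs. Then repeatedly choose a member that kills at least half of the remaining others, and delete it together with those it kills. For (ii), a fixed $\Lambda$ that spares more than $cp^{-1}\log^2n$ members of $Y\setminus\Lambda$ spares a sampled one, except with probability $e^{-c\log^2n}$. There are at most $(n+1)^\lambda$ sets $\Lambda$.
\end{proof}

\subsection{Searching with Potentials}

A \emph{potential} is an integer function $f$ with $f(y)\le f(x)+w(x,y)$ on every edge. A publicly known set of potentials, including the zero function, defines the \emph{bound} $\delta(x,y)=\max_f(f(y)-f(x))$. It satisfies $0\le\delta\le d$ and the triangle inequality. Define
\[
B(t,\rho)=\{y: d(t,y)+\delta(y,t)\le\rho\}.
\]
Since $\delta(x,t)\le d(x,y)+\delta(y,t)$, this ball contains every shortest path from $t$ to any of its members.

A \emph{search} from $t$ with radius $\rho$ computes the ball in phases $j=0,\dots,\rho$. It starts with the post $(t,t,0)$. A vertex $y$ that has not yet posted for $t$ posts $(t,y,j)$ if $j+\delta(y,t)\le\rho$ and some earlier post $(t,x,i)$ has $i+w(x,y)=j$. Exactly the members of the ball post, each with its distance from $t$. Afterwards the function
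\[
f_t(y)=\min\{d(t,y),\ \rho+1-\delta(y,t)\}
\]
is public, because the first term is the minimum inside the ball and the second term is the minimum outside it. Both terms satisfy the edge inequality, so $f_t$ is a potential.

\begin{lemma}\label{l:filter}
Let $g(K)>2\rho$. Sample vertices at rate $p\le1$, and search from each sample with radius $2\rho$ using a bound $\delta$. Let $\delta'$ be the bound obtained by adding the resulting potentials. W.h.p., for every $y$ there are $O(p^{-1}\log^2n)$ vertices $v$ with $d(v,y)+\delta'(y,v)\le\rho$.
\end{lemma}
\begin{proof}
Fix $y$ and let $Y=\{v:d(v,y)+\delta(y,v)\le\rho\}$. As $\delta'\ge\delta$, only members of $Y$ matter. For $t,v\in Y$, say that $t$ kills $v$ if
\[
d(t,v)>\rho+d(t,y)-d(v,y).
\]
If neither of two distinct members killed the other, adding the two reverse inequalities would give $d(t,v)+d(v,t)\le2\rho$, which is impossible. By Lemma~\ref{l:kill}, the samples in $Y$ kill all but $O(p^{-1}\log^2n)$ members of $Y$.

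Suppose that a sample $t\in Y$ kills $v$. We have $\delta(v,t)\le d(v,y)+\delta(y,t)\le d(v,y)+\rho-d(t,y)$. So both terms of $f_t(v)=\min\{d(t,v),2\rho+1-\delta(v,t)\}$ exceed $\rho+d(t,y)-d(v,y)$. Since $f_t(y)\le d(t,y)$, we get $\delta'(y,v)\ge f_t(v)-f_t(y)>\rho-d(v,y)$.
\end{proof}

\begin{algorithm}[h]
\caption{Protocol with ratio $2^{k-1}$}\label{a:levels}
\begin{enumerate}[nosep]
\item Set $\delta_k=0$.
\item For $i=k-1,\dots,1$: sample vertices at rate $N^{-i/k}$, search from each with radius $2^iR$ using $\delta_{i+1}$, and add the resulting potentials to obtain $\delta_i$.
\item Each vertex $y$ posts its incoming edges $(v,y)$ with $w(v,y)+\delta_1(y,v)\le R$.
\item Answer \yes{} if and only if the posted edges contain a cycle of weight at most $R$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{l:prot} for the ratio $2^{k-1}$]
\textbf{Correctness:} We use Algorithm~\ref{a:levels}. An edge $(v,y)$ of a cycle of weight at most $R$ has $w(v,y)+d(y,v)\le R$, so it is posted.

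\noindent\textbf{Cost:} Let $g(K)>2^{k-1}R$. For $1\le i\le k$, each $y$ has $\Ot(N^{i/k})$ vertices $v$ with $d(v,y)+\delta_i(y,v)\le2^{i-1}R$. This is trivial for $i=k$ and is Lemma~\ref{l:filter} otherwise. The sample at level $i$ is independent of $\delta_{i+1}$, so w.h.p.\ $y$ posts in $\Ot(N^{1/k})$ searches of that level. It also posts $\Ot(N^{1/k})$ edges in line 3. Searches of one level share their phases.
\end{proof}

\subsection{Covering the Light Cycles}

Put $\gamma=1/(2k)$, $s=N^\gamma$ and $m=\lceil(2k+1)\ln(4k)\rceil$, so that $(1+\gamma)^{-m}\le\gamma/2$.

\begin{lemma}\label{l:cover}
Let $W$ be a public set of $M>s$ vertices. A protocol with $\Ot(R)$ phases outputs public sets $W_1,W_2,\ldots\subseteq W$ such that every cycle of $K[W]$ of weight at most $R$ lies in some $W_j$. If $g(K)>2mR$, then w.h.p.\ it posts $\Ot(Ms+M^{1+\gamma})$ words, each $|W_j|$ is $\Ot(M/\sqrt s)$, and $\sum_j|W_j|^{1+\gamma}=\Ot(M^{1+\gamma})$.
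\end{lemma}
\begin{proof}
Work in $K[W]$. Run the searches of Lemma~\ref{l:filter} from the zero bound, with $\rho=mR$ and $p=s/M$. They post $\Ot(Ms)$ words. Let $\delta$ be the resulting bound.

We maintain a set $U$, initially $W$. For $t\in U$, let $B_r(t)$ be the ball $B(t,rR)$, with distances measured in $K[U]$ and with the same $\delta$. These balls only shrink as $U$ shrinks. For each power of two $b\le M$ put
\[
c_b=\min\{M/\sqrt s,\ (2bM^\gamma)^{1/(1+\gamma)}\}.
\]
Say that $t$ \emph{qualifies} for $b$ if some $r<m$ has $b\le|B_r(t)|<2b$ and $|B_{r+1}(t)|\le c_b$. For the least such $r$, call $B_r(t)$ the \emph{inner} ball and $B_{r+1}(t)$ the \emph{outer} ball.

In one iteration, for every $b$ we sample $U$ at rate $(\log^3n)/b$. Each sample searches for its balls, abandoning any search that exceeds $c_b$ posts. For every sample that qualifies, we output the outer ball. We then remove the corresponding inner balls from $U$. After $c\log^2n$ iterations we output $U$ itself.

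To keep an abandoned search from overshooting, split each phase into $\lceil\log n\rceil$ subphases, and let each posting vertex pick subphase $j$ with probability proportional to $2^j$. The search then posts $O(c_b+\log n)$ words w.h.p.

\noindent\textbf{Correctness:} Let $C$ be a cycle in $K[U]$ of weight at most $R$, with a vertex $x\in B_r(t)$. For $y\in C$, going around $C$ from $x$ to $y$ and back shows that
\[
d_{K[U]}(t,y)+\delta(y,t)\le d_{K[U]}(t,x)+\delta(x,t)+R.
\]
Hence $C\subseteq B_{r+1}(t)$. So $C$ is inside an output set when it first loses a vertex, and otherwise it is inside the final $U$.

\noindent\textbf{Cost:} Each $b$ has $\Ot(M/b)$ samples per iteration, and $c_b\le c_b^{1+\gamma}\le2bM^\gamma$. This gives the bounds on the words and on $\sum_j|W_j|^{1+\gamma}$. It remains to bound the final $|U|$.

Call $t$ \emph{small} if initially $|B_m(t)|\le M/\sqrt s$. By Lemma~\ref{l:filter} the initial balls $B_m(t)$ have total size $\Ot(M^2/s)$, so only $\Ot(M/\sqrt s)$ vertices are not small. Every small $t\in U$ qualifies for some $b$. Otherwise $|B_{r+1}(t)|^{1+\gamma}>M^\gamma|B_r(t)|$ for all $r<m$. Then $\log(M/|B_r(t)|)$ drops by more than a factor $1+\gamma$ at each step, and ends below $(\gamma/2)\log M\le\log\sqrt s$. This contradicts smallness.

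Consider the vertices that qualify for a given $b$ in some iteration. W.h.p., any vertex that stays in $U$ lies in $O(b/\log^2n)$ of their inner balls. So only $O(|U|/\log^2n)$ of these balls keep more than half of their vertices. Summed over $b$, this is at most $|U|/4$ balls. Hence, while at least half of $U$ is small, at least $|U|/4$ vertices are removed or have one of their balls halved. The quantity
\[
\Phi=\sum_{t\in U}\sum_{r<m}\log(2|B_r(t)|)\le|U|\,m\log(2M)
\]
then drops by at least $|U|/4=\Omega(\Phi/\log n)$. Within $c\log^2n$ iterations, $U$ is therefore empty or mostly not small. Thus $|U|=\Ot(M/\sqrt s)$ at the end.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:prot} for the ratio $2m$]
If $N$ is below a suitable power of $\log n$, post all edges. Otherwise apply Lemma~\ref{l:cover} recursively, starting from the whole vertex set and handling all sets of one depth in parallel. A set of size $M\le s$ posts its at most $Ms$ edges. Answer \yes{} if the posted edges contain a cycle of weight at most $R$. Every such cycle of $K$ survives to a leaf.

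If $g(K)>2mR$, sizes fall by a factor of at least $s^{1/3}$ per level, so the depth is at most $6k$. At each depth the sizes satisfy $\sum M^{1+\gamma}=\Ot(N^{1+\gamma})$. The total is $\Ot(sN^{1+\gamma})=\Ot(N^{1+1/k})$ words.
\end{proof}

\section{Approximate Directed MWC}

From now on $d$ denotes distance in $G$. Fix $k\ge2$.

\subsection{Computing Approximate Short MWC}

Given integers $\ell$ and $L=O(\ell)$, we look for a cycle $C$ with at least $\ell$ edges and weight at most $L$. Sample a set $X$ of \emph{sources} at rate $(c\log n)/\ell$. W.h.p., $|X|=\Ot(n/\ell)$ and $X$ meets $C$. Each source sends out a token, and the answer is \yes{} if a token comes back along a walk of weight at most $L$.

Tokens are pruned with the help of sampled sets that we call \emph{pools}. Every pool vertex searches backward to distance at least $L$. This reveals any cycle of weight at most $L$ through it, in which case we answer \yes{} at once. So we may assume that $C$ avoids all pools. We give one pruning method for small $\ell$ and one for large $\ell$.

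\paragraph{Small $\ell$.}
This method uses many convergecasts, so we first reduce the diameter.

\begin{fact}[\cite{MPX}]\label{f:mpx}
In $O(L\log n)$ rounds the network can be partitioned into clusters, each with a spanning tree of depth $O(L\log n)$, so that any fixed set of at most $L$ edges has no edge between clusters with probability at least $1/2$.
\end{fact}

\begin{algorithm}[h]
\caption{Pruning one layer at a time}\label{a:layers}
Let $\sigma=\sqrt n$ and $\tau=\lceil2|X|/\sigma\rceil+1$. Each source holds its own token at value $0$. For $j=1,\dots,L$:
\begin{enumerate}[nosep]
\item If $x$ holds the token of $v$ at value $j-w(x,y)$, it offers the token along the edge $(x,y)$. If $y=v$, answer \yes. If this is the first offer of that token to $y$, then $y$ becomes a \emph{candidate} of $v$ and records one such $x$ as its parent.
\item Repeat $c\log n$ times:
\begin{enumerate}[nosep]
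\item Let $H$ be the set of vertices that are currently candidates of more than $\tau$ sources. Sample a pool from $H$ at rate $\sigma/|H|$, and search backward from it to distance $L$.
\item Each source $v$ picks a uniformly random pool vertex $t$ among its current candidates, if there is one. It discards $t$ and every current candidate $y$ with $d(y,t)>L$.
\end{enumerate}
\item If some vertex is still a candidate of more than $\tau$ sources, answer \yes. Otherwise each remaining candidate of $v$ now holds the token of $v$ at value $j$, and is no longer a candidate.
\end{enumerate}
Answer \no.
\end{algorithm}

\begin{lemma}\label{l:layers}
In $\Ot(\ell\sqrt n+\ell^2+D)$ rounds we can, w.h.p., answer \yes{} if $G$ has a cycle with at least $\ell$ edges and weight at most $L$, and answer \no{} if $g>2L$.
\end{lemma}
\begin{proof}
Take $c\log n$ independent partitions from Fact~\ref{f:mpx}, and run Algorithm~\ref{a:layers} in the subgraph induced by each cluster. Answer \yes{} if any run does. W.h.p.\ some cluster contains $C$.

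\noindent\textbf{Correctness:} Let $v\in X\cap C$, and let $y\ne v$ lie at distance $a$ from $v$ along $C$. We claim that, unless the answer is already \yes, $y$ holds the token of $v$ at a value at most $a$. By induction along $C$, it becomes a candidate in some stage $j\le a$. Every candidate $t$ of $v$ in that stage has $d(v,t)\le j$, so $d(y,t)\le(L-a)+j\le L$. Hence $y$ is not discarded. The token therefore returns to $v$.

Now let $g>2L$. Only line 3 could answer \yes. Fix a stage, and let $\Phi$ count the pairs $(v,y)$ in which $y\in H$ is a current candidate of $v$. Then $\Phi\ge\tau|H|$. Sources with fewer than $|H|/\sigma$ candidates in $H$ contribute at most $|X||H|/\sigma\le\Phi/2$.

Any other source finds a pool vertex with probability at least $1-1/e$. By symmetry its choice is uniform among its candidates in $H$. Any two distinct vertices have $d(y,t)>L$ or $d(t,y)>L$. By Lemma~\ref{l:kill}(i), the source discards at least half of those candidates in expectation. So each repetition reduces the expectation of $\Phi$ by a constant factor, and w.h.p.\ $H$ becomes empty.

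\noindent\textbf{Round complexity:} A vertex holds at most $\tau$ tokens of each value, so line 1 takes $O(\tau)$ rounds. The parent pointers of each source form a tree of depth at most $L$. A source performs line 2(b) by a convergecast of random ranks and a broadcast on this tree. An edge $(x,y)$ belongs to the tree of $v$ only if $x$ holds the token of $v$, so each link is in $O(L\tau)$ trees. Clusters have diameter $\Ot(L)$. By Fact~\ref{f:delay}, a stage takes $\Ot(\sigma+L\tau+L)=\Ot(\sqrt n+\ell)$ rounds. There are $L$ stages.
\end{proof}

\paragraph{Large $\ell$.}
Here each source $v$ keeps a short list $\Lambda(v)$ of pool vertices $t$ with $d(v,t)\le L$. Say that \emph{$t$ kills $y$ for $v$} if
\begin{equation}\label{e:kill}
d(v,y)+d(y,t)>L+d(v,t).
\end{equation}
Let $P(v)$ be the set of vertices $y$ that are in no pool, have $d(v,y)\le L$, and are not killed for $v$ by $\Lambda(v)$. The \emph{load} of $y$ is the number of sources $v$ with $y\in P(v)$. Loads never increase as pools and list entries are added.

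\begin{algorithm}[h]
\caption{Pruning by lists}\label{a:lists}
Given $\sigma\ge1$, let $\tau=c(|X|/\sigma+1)\log^2n$. Start with $H=V$ and empty lists.
\begin{enumerate}[nosep]
\item While $H$ is not empty:
\begin{enumerate}[nosep]
\item Sample a pool $S\subseteq H$ at rate $\sigma/|H|$. Search from and to $S$ up to distance $2L$.
\item Form the virtual graph on $S$ with an edge $(y,t)$ of weight $d(y,t)$ whenever $y\ne t$ and $d(y,t)\le2L$. Test it by Lemma~\ref{l:prot} with parameter $k-1$ and threshold $2L$, after rounding for $(2L,2)$ if $k\ge3$. If the test says \yes, answer \yes.
\item Each source $v$ adds to $\Lambda(v)$ at most $\lambda$ vertices of $S_v=\{t\in S:d(v,t)\le L\}$ that kill, for $v$, all other vertices of $S_v$.
\item Estimate the loads, and remove from $H$ the vertices with estimate at most $2\tau$.
\end{enumerate}
\item Each source $v$ outside the pools sends a token carrying $\Lambda(v)$ and the values $d(v,t)$ for $t\in\Lambda(v)$. The token needs $w(x,y)$ steps to cross an edge $(x,y)$. If it first reaches $y$ at step $a\le L$, it is forwarded when $y$ is in no pool and $a+d(y,t)\le L+d(v,t)$ for all $t\in\Lambda(v)$. Answer \yes{} if a token returns by step $L$, and \no{} otherwise.
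\end{enumerate}
\end{algorithm}

\begin{lemma}\label{l:lists}
Algorithm~\ref{a:lists} takes $\Ot(\sigma^{k/(k-1)}+n/(\ell\sigma)+L+D)$ rounds. W.h.p.\ it answers \yes{} if $G$ has a cycle with at least $\ell$ edges and weight at most $L$, and answers \no{} if $g>2(1+\epsilon)\alpha_{k-1}L$. For $k=2$, it suffices for the answer \no{} that $g>2L$.
\end{lemma}
\begin{proof}
\textbf{Correctness:} We first show that line 1(c) needs no communication. Suppose that the test said \no. For distinct $y,t\in S$, let $\hat d(y,t)$ be the least weight of the edge $(y,t)$ over all inputs of $t$ that, for some choice of its coins, are consistent with its posts. Inputs are taken before rounding, and an absent edge counts as $2L+1$. Every node can compute $\hat d$ from the posts, and $\hat d\le d$. Moreover,
\begin{equation}\label{e:rect}
\hat d(y,t)+\hat d(t,y)>2L .
\end{equation}
Otherwise, give $y$ and $t$ the minimizing inputs and leave all other inputs unchanged. The same posts can occur, and the test says \no{} on a graph with a two-edge cycle of weight at most $2L$. This contradicts Lemma~\ref{l:prot}. (This is the rectangle property of communication protocols.)

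Let $v$ evaluate~\eqref{e:kill} on $S_v$ with $\hat d(y,t)$ in place of $d(y,t)$. Every kill that it finds is genuine. By~\eqref{e:rect}, of any two distinct members of $S_v$ it finds that one kills the other. Lemma~\ref{l:kill}(i) now supplies the list.

Let $v\in X\cap C$, and let $y$ lie at distance $a$ from $v$ along $C$. Then $d(y,t)\le L-a+d(v,t)$ for every $t$. By induction along $C$, the token reaches $y$ by step $a$ and is forwarded, so it returns to $v$. Conversely, a cycle of the virtual graph yields a cycle of $G$ of no greater weight. So under the stated lower bounds on $g$, w.h.p.\ no step answers \yes.

\noindent\textbf{Round complexity:} The searches in line 1(a) take $\Ot(\sigma+L+D)$ rounds. They suffice to evaluate~\eqref{e:kill} and the condition in line 2, since $d(y,t)>2L$ always implies a kill. The test has $\Ot(1)$ phases and takes $\Ot(\sigma^{k/(k-1)}+D)$ rounds.

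For line 1(d), sample sources at rate $(c\log n)/\tau$. The $\Ot(\sigma)$ sampled sources search to distance $L$ without pruning, carrying their lists. Each $y$ counts the sampled $v$ with $y\in P(v)$ and rescales the count. W.h.p., all vertices of load at most $\tau$ leave $H$, and only vertices of load at most $4\tau$ do.

Apply Lemma~\ref{l:kill}(ii) for each $v$, with $Y=\{y\in H:d(v,y)\le L\}$. After line 1(c) we have $|P(v)\cap H|=O(|H|\log^2n/\sigma)$. (If the sampling rate is 1, the intersection is empty.) The average load on $H$ is then at most $\tau/2$, so at least half of $H$ leaves. The loop ends after $O(\log n)$ iterations, with all loads at most $4\tau$ and all lists of length $O(\log^2n)$.

In line 2, a token arriving at step $a$ has $a\ge d(v,y)$. So $y$ forwards it only if $y\in P(v)$. By Fact~\ref{f:delay}, line 2 takes $\Ot(\tau+L+D)$ rounds.
\end{proof}

\begin{lemma}\label{l:short}
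Given $R$ and $h$, in $\Ot(T_k+h+D)$ rounds we can, w.h.p., answer \yes{} if $G$ has a cycle with at most $h$ edges and weight at most $R$, and answer \no{} if $g>2(1+\epsilon)^2\alpha_{k-1}R$. If $k=2$ and $G$ is unweighted, it suffices for the answer \no{} that $g>2R$.
\end{lemma}
\begin{proof}
For each power of two $\ell\le h$, we look for cycles with between $\ell$ and $2\ell$ edges. Round for $(R,2\ell)$, which gives a threshold $L=O(\ell)$. In an unweighted graph, take $L=\min\{R,2\ell\}$ without rounding.

If $\ell\le n^{1/(4k+2)}$, use Lemma~\ref{l:layers}, noting that $\ell\sqrt n\le T_k$. Otherwise use Lemma~\ref{l:lists} with $\sigma=T_k^{(k-1)/k}$. Since $k\ge2$,
\[
\frac{n}{\sigma T_k}=n^{1/(k(2k+1))}\le n^{1/(4k+2)}<\ell,
\]
so $n/(\ell\sigma)\le T_k$. Answer \yes{} if any run does.
\end{proof}

\subsection{Long Cycles}

We need the directed hopsets of Cao, Fineman and Russell, in the form used in~\cite{MR}.

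\begin{fact}[\cite{CFR}]\label{f:cfr}
Consider a directed virtual graph on $N$ nodes whose edges are known to their endpoints. Let $1\le\nu\le\sqrt N$. For some $\beta=N^{1/2+o(1)}/\nu$, in $\Ot(N\nu^2+\beta D)$ rounds we can add edges that decrease no distance, so that w.h.p.\ every distance is approximated within $1+\epsilon$ by a path of at most $\beta$ edges.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:dir}]
We construct a test with threshold $R$. For a parameter $N$, let $h=c(n/N)\log n$. Lemma~\ref{l:short} handles cycles with at most $2h$ edges. Let $C$ be a longer cycle of weight at most $R$.

Sample a \emph{skeleton} at rate $N/n$. W.h.p.\ it contains at least two vertices of $C$, and consecutive ones are at most $h$ edges apart. For each $j=O(\log n)$, round for $(2^j,h)$ and search from and to the skeleton up to rounded distance $O(h)$. This takes $\Ot(N+h+D)$ rounds. It yields a virtual graph $K$ on the skeleton, whose edges never underestimate distances in $G$ and approximate every path of at most $h$ edges within $1+2\epsilon$. Hence $g(K)\ge g$, and $K$ has a cycle of weight at most $(1+2\epsilon)R$ if $C$ exists. If $G$ is unweighted, we use plain BFS to depth $h$ and lose no factor.

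\noindent\textbf{Part A.} Take $k=2$ and $N=\min\{n^{2/5},\sqrt{n/D}\}$, and run Algorithm~\ref{a:levels} on $K$. Its only searches use the zero bound, so they are ordinary distance computations from $\Ot(\sqrt N)$ vertices. We perform them by Dijkstra's algorithm, settling one vertex for every source in each step by convergecast and broadcast. This takes $\Ot(N(\sqrt N+D))$ rounds, whatever $R$ is. We obtain a 2-test in
\[
\Ot(n^{3/5}+n/N+N^{3/2}+ND)=\Ot(n^{3/5}+\sqrt{nD})
\]
rounds.

\noindent\textbf{Parts B and C.} Take $N=\min\{n^{k/(2k+1)},n^{3/5}/D^{2/5}\}$. Then $h=\Ot(T_k+\Delta)$ and $N^{1+1/k}\le T_k$. If $D>N^2$, broadcast all of $K$. Otherwise apply Fact~\ref{f:cfr} with $\nu=\max\{1,(D/\sqrt N)^{1/3}\}$, for which
\[
N\nu^2+\beta D\le N^{1+o(1)}+N^{2/3+o(1)}D^{2/3}=O(T_k+\Delta).
\]
Take two skeleton vertices of $C$ and join them in both directions by paths of at most $\beta$ edges. This shows that the augmented graph has a cycle with at most $2\beta$ edges and weight at most $R'=(1+\epsilon)(1+2\epsilon)R$. Round for $(R',2\beta)$ and apply Lemma~\ref{l:prot}, which takes $\Ot(N^{1+1/k}+\beta D)$ rounds.

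Together with Lemma~\ref{l:short}, this is a test with ratio $(1+O(\epsilon))\max\{2\alpha_{k-1},\alpha_k\}\le(1+O(\epsilon))a_k$. Rescaling $\epsilon$ gives Part C, and Part B is the case $k=2$.
\end{proof}

\section{Approximate Undirected Weighted MWC}

Give each edge of $G$ a random \emph{label} of $c\log n$ bits. The label of a walk is the XOR of its edge labels. If a closed walk has a nonzero label, the edges that it uses an odd number of times form a nonempty graph with even degrees. They contain a cycle, so the walk has weight at least $g$. Conversely, a fixed minimum weight cycle $C$ has a nonzero label w.h.p.

Every virtual edge below stands for a walk in $G$ with the same label and no greater weight. So closed walks with nonzero label have weight at least $g$ in all the graphs that we build. The algorithm \emph{reports} weights of such walks, multiplied back by the rounding unit, and outputs the least report.

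\subsection{Labeled Exploration}

Consider a labeled undirected multigraph on $N$ vertices with positive integer weights. Within this subsection, $d$ denotes its distances. Let $A_0$ be the vertex set, and sample $A_i$ from $A_{i-1}$ at rate $N^{-1/k}$ for $1\le i<k$. Put $\kappa=cN^{1/k}\log n$.

In an \emph{exploration} with radius $\rho$, each vertex $v$ computes a list for each level $i$. The list holds the $\kappa$ nearest vertices $s\in A_i$ within distance $\rho$, with ties broken by identifier. Each entry includes $d(s,v)$ and the label $z(s,v)$ of one shortest path. Then, for each edge $e=\{x,y\}$ and each $s$ listed at both ends, we report $d(s,x)+w(e)+d(s,y)$ if
\begin{equation}\label{e:rep}
z(s,x)\oplus z(e)\oplus z(s,y)\ne0 .
\end{equation}

If $s$ is listed at $v$, it is listed along every shortest path from $s$ to $v$. So on a virtual graph the exploration is a protocol with $O(\rho)$ phases and $\Ot(N^{1+1/k})$ words: entries at distance $j$ are posted in phase $j$. This needs only that each vertex knows a lightest edge to each neighbor, and that each edge is known to one endpoint. On $G$ itself it takes $\Ot(\kappa+\rho)$ rounds by source detection~\cite{LPP}, with weights simulated by delays and labels attached to the messages.

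W.h.p., $|A_{k-1}|\le\kappa$, and every full list of level $i<k-1$ meets $A_{i+1}$. The next lemma adapts the unweighted girth argument of~\cite{CLM} to labels.

\begin{lemma}\label{l:expl}
If some closed walk $W$ has nonzero label and weight at most $L$, then an exploration with radius $kL$ w.h.p.\ reports a value at most $kL$.
\end{lemma}
\begin{proof}
Suppose that some $s\in A_i$ is within distance $iL/2$ of $W$, as is true for $i=0$. Then all of $W$ is within distance $(i+1)L/2$ of $s$.

Suppose first that $s$ is in the level-$i$ list of every vertex of $W$. The left sides of~\eqref{e:rep} over the edges of $W$ add up to the label of $W$, so one of them is nonzero. Reach the two ends of that edge from $s$ through the nearest vertex of $W$, going around $W$ in opposite directions. This bounds the report by $iL+L\le kL$.

Otherwise some vertex of $W$ has a full list that omits $s$. Then $i<k-1$, and this list contains a vertex of $A_{i+1}$ within distance $(i+1)L/2$ of $W$. Continue with $i+1$.
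\end{proof}

The lists also contain a hopset.

\begin{fact}[\cite{HP,EN}]\label{f:hp}
Let $A_0\supseteq\dots\supseteq A_k=\emptyset$, where $A_0$ is the vertex set of an undirected weighted graph. Join each $v\in A_i\setminus A_{i+1}$ to a nearest vertex of $A_{i+1}$, if there is one, and to every vertex of $A_i$ that is strictly nearer than $A_{i+1}$. Give each new edge the distance between its ends as its weight. Then for every $\eta\in(0,1)$, every distance is approximated within $1+\eta$ by a path of at most $\beta=O(k/\eta)^k$ edges.
\end{fact}

W.h.p., every such edge of weight at most $\rho$ is a list entry of the exploration with radius $\rho$.

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{t:und}]
Let $N=n^{k/(2k+1)}$ and $h=c(n/N)\log n$. The algorithm has four steps.

\medskip\noindent\textbf{Step 1: Short cycles.} For each power $R$ of $1+\epsilon$, round $G$ for $(R,2h)$ and explore it with two levels and radius $O(h)$. If $C$ has at most $2h$ edges, Lemma~\ref{l:expl} gives a report at most $(2+O(\epsilon))g$. From now on assume that $C$ is longer.

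\medskip\noindent\textbf{Step 2: The skeleton.} Sample a skeleton at rate $N/n$. W.h.p.\ it cuts $C$ into at least two segments, each with at most $h$ edges. For each $j=O(\log n)$, round for $(2^j,h)$ and search from all skeleton vertices to distance $O(h)$. Record labels and make reports by~\eqref{e:rep}. Whenever the search from one skeleton vertex reaches another, add an edge between them with the weight and label found. Call this multigraph $K$. Distances are symmetric, so each vertex of $K$ knows a lightest edge to each neighbor.

Let $P$ be a segment of $C$ from $x$ to $y$. At a suitable scale its rounded weight, multiplied back, is at most $(1+2\epsilon)w(P)$, and the search from $x$ reaches all of $P$. Suppose that $z(x,y)$ differs from the label of $P$. Then some edge of $P$ satisfies~\eqref{e:rep} with $s=x$, and the report is at most $2(1+2\epsilon)g$. This suffices, since $k\ge2$. We may therefore assume that the labels agree for all segments. Then $K$ has a closed walk $W$ with nonzero label and weight at most $(1+2\epsilon)g$.

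\medskip\noindent\textbf{Step 3: A labeled hopset.} We add edges to $K$ one scale at a time, as in~\cite{EN}. Let $\eta=\epsilon/(c\log n)$, and let $\beta=\Ot(1)$ be given by Fact~\ref{f:hp}. For $j=0,1,\dots,O(\log n)$, round the current weights up to multiples of $\eta2^{j-1}/(2\beta+1)$. Explore with radius $2^{j+2}$, which is $\Ot(1)$ units, and add an edge for every list entry, with its distance and label.

We claim that after scale $j$, every distance $d_K(x,y)\le2^j$ is approximated within $(1+\eta)^{2j+2}$ by a path of at most $\beta$ edges. Only distances above $2^{j-1}$ need proof. A shortest path of this kind consists of one edge between two paths of weight at most $2^{j-1}$. By induction it is approximated within $(1+\eta)^{2j}$ using $2\beta+1$ edges. Rounding costs a factor $1+\eta$, and Fact~\ref{f:hp} reduces the path to $\beta$ edges for another such factor. The new path has weight below $2^{j+2}$, so its edges are present. This proves the claim. In the end all distances of $K$ are approximated within $1+\epsilon$.

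\medskip\noindent\textbf{Step 4: Long cycles.} Cut $W$ greedily into $O(1)$ pieces, each of which is a single edge or has weight at most $g/3$. Replace each piece of the second kind by its path from Step 3. The piece and its replacement form a closed walk of weight at most $(2+\epsilon)g/3<g$, so they have the same label. Hence the augmented graph has a closed walk with nonzero label, $O(\beta)$ edges and weight at most $(1+O(\epsilon))g$.

For each power $R$ of $1+\epsilon$, round the augmented graph for $(R,c\beta)$ and explore it with radius $O(\beta)$. By Lemma~\ref{l:expl}, some report is at most $(k+O(\epsilon))g$. Every report is at least $g$, so rescaling $\epsilon$ gives the claimed ratio.

\medskip\noindent\textbf{Round complexity:} Step 1 takes $\Ot(\sqrt n+h)$ rounds, and Step 2 takes $\Ot(N+h+D)$ rounds. Steps 3 and 4 consist of $\Ot(1)$ explorations, each with $\Ot(1)$ phases and $\Ot(N^{1+1/k})$ words. A convergecast finds the least report. Since $n/N=N^{1+1/k}=T_k$, the total is $\Ot(T_k+D)$.
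\end{proof}

\section{Conclusion and Open Problems}\label{s:concl}

On networks of small diameter, the exponent for directed MWC is now known at every constant ratio below 3. For undirected weighted MWC it is known at every constant non-integer ratio, assuming the girth conjecture.

The natural remaining goal is a directed version of Theorem~\ref{t:und}: ratio $k+\epsilon$ in $\Ot(T_k)$ rounds for small $D$. We prove this only for $k=2$. For $k\ge3$ our ratio is $\min\{2^{k-1},O(k\log k)\}+\epsilon$. The first open case is the range of ratios between 3 and 4, where the exponent lies between $4/7$ and $3/5$.

We also do not know whether $\Ot(n^{3/5}+D)$ rounds suffice in directed graphs for all $D$. The term $\Delta$ comes only from Fact~\ref{f:cfr}. Finally, in weighted graphs our use of rounding leaves open whether the additive $\epsilon$ can be removed at the same cost.

\end{document}
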